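# An elementary proof of the Mathonet–Radoux theorem on projectively equivariant quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathonet and Radoux gave a formula for a natural projectively equivariant quantization between densities. They also proved that such a quantization exists exactly when an $\mathfrak{sl}(m+1,\mathbb R)$-equivariant one exists on $\mathbb R^m$. We give a short proof of both statements, including the critical weights. Existence follows from one induction on the base manifold, using the Leibniz rule. Necessity follows by evaluating a flat quantization on a few polynomials at the origin. The Cartan connection appears only at the end, to identify our operator with their formula.

## 1. The theorem and its history

Manifolds have dimension $m\ge2$, as is implicit in the use of the normal Cartan connection in [MR1]. Connections are torsion-free. Fix $\lambda,\mu\in\mathbb R$, put $\delta=\mu-\lambda$, and let $F_\lambda$ be the bundle of $\lambda$-densities.

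A *symbol of degree $k$* is a section of $S^kTM\otimes F_\delta$. A *quantization* is a linear map sending each symbol $S$ of degree $k$, for every $k$, to a differential operator $Q(S):\Gamma(F_\lambda)\to\Gamma(F_\mu)$ of order at most $k$ with principal symbol $S$. By induction on the order, such a map is a bijection from symbols to differential operators.

A *natural projectively equivariant quantization* assigns a quantization $Q(\nabla)$ to every manifold with connection $\nabla$. It must commute with pullback by local diffeomorphisms, and be unchanged when $\nabla$ is replaced by $\nabla+A$, where
$$A(X,Y)=\alpha(X)Y+\alpha(Y)X\tag{1}$$
for a one-form $\alpha$.

A quantization on $\mathbb R^m$ is *$\mathfrak{sl}(m+1)$-equivariant* if it commutes with the Lie derivatives along $\partial_i$, $x_i\partial_j$ and $X_i=x_i\sum_jx_j\partial_j$.

Put
$$a=(m+1)\lambda,\qquad b_k=(m+1)\delta-m+1-2k,$$
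and consider the following system for numbers $q_0,\dots,q_k$:
$$q_0=1,\qquad (b_k+l-1)\,q_l+(a+k-l)\,q_{l-1}=0\quad(1\le l\le k).\tag{$R_k$}$$

In the notation of [MR1], $b_k+l-1=-(m+1)\gamma_{2k-l}$. The shift $\delta$ is *critical* if $\gamma_{2k-l}=0$ for some $1\le l\le k$. If $\delta$ is not critical, $(R_k)$ has a unique solution, and
$$\binom kl q_l=\binom kl\frac{(\lambda+\frac{k-1}{m+1})\cdots(\lambda+\frac{k-l}{m+1})}{\gamma_{2k-1}\cdots\gamma_{2k-l}}$$
is the coefficient $C_{k,l}$ of [MR1].

**Theorem.**

**(A)** *For all $\lambda,\mu$, the following are equivalent.*

- (i) *A natural projectively equivariant quantization exists.*
- (ii) *An $\mathfrak{sl}(m+1)$-equivariant quantization exists on $\mathbb R^m$.*
- (iii) *The system $(R_k)$ is solvable for every $k$.*

**(B)** *Given solutions of the systems $(R_k)$, in particular whenever $\delta$ is not critical, the formula*
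$$Q(\nabla)(S)f=(p^*)^{-1}\sum_{l=0}^k\binom kl q_l\,\big\langle(\operatorname{div}^\omega)^lp^*S,\ (\nabla^\omega)^{k-l}p^*f\big\rangle\tag{2}$$
*is well defined and gives a natural projectively equivariant quantization.*

Here $\omega$ is the normal Cartan connection; the notation is recalled in §4. The theorem contains both main results of [MR1], its Theorems 11 and 12.

### Previous proofs

The flat quantization is due to Lecomte and Ovsienko [LO], with general weights treated in [L1, DO]. Lecomte [L2] conjectured the curved version. Bouarroudj [Bou] treated orders two and three by direct calculation.

Bordemann [Bor] proved existence in all orders for non-resonant weights. He lifts the connection to a bundle of dimension $m+1$ and constructs divergence-free lifts of symbols. Fox [F] develops this method and relates it to Rankin–Cohen brackets.

Mathonet and Radoux [MR1] use the normal Cartan connection, with separate commutator calculations for densities and symbols. For necessity at critical weights they invoke Lecomte's flat classification [L1]. The extensions to other bundles and geometries [H, MR2, ČŠ] also use Casimir operators. Starting from [MR1], Radoux [R] expanded (2) in terms of $\nabla$ and its Ricci tensor. Up to notation and the sign convention for curvature, his result is formula (5) below.

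### What is new

The contribution is the proof, which makes three simplifications.

1. **Existence is proved directly on $M$** (§2). With suitable weights, the divergence of symbols and the symmetrized derivative of densities obey the same two rules, so one induction treats both. No auxiliary bundle, lifting theorem or representation theory is needed.
2. **The flat classification is not needed** (§3). We read a solution of $(R_k)$ directly from an arbitrary flat quantization. Thus the proof of (A) makes no distinction between critical and non-critical weights.
3. **Formulas (2) and (5) are identified without expanding either** (§4). It suffices to make the Ricci tensor vanish at one point.

Several ideas are borrowed. Recursion (4) has the form of Zagier's recursion for canonical Rankin–Cohen algebras [Z]. Lemma 2 is an elementary instance of the principle of Ricci-corrected differentiation of Calderbank, Diemer and Souček [CDS]. They suggested using it for bilinear operators, and Kroeske [Kr] did so in parabolic geometry. The final cancellation in §2 is the usual one for Rankin–Cohen brackets, and also occurs in [MR1].

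We assume no result from these papers. Beyond basic differential geometry, we use Peetre's theorem to justify one differentiation, and the standard description of $\omega$ to interpret (2).

## 2. Construction: (iii) implies (i)

We use two kinds of tensor field $T$. For each kind we define a derivative $DT$, a product $\beta T$ with a symmetric covariant tensor $\beta$, and a *weight*.

| $T$ is a section of | $DT$ | $\beta T$ | weight |
|---|---|---|---|
| $S^nT^*M\otimes F_\lambda$ | symmetrization of $\nabla T$ | symmetric product | $a+2n$ |
| $S^nTM\otimes F_\delta$ | divergence $\nabla_iT^{i\cdots}$ | contraction $\beta_{i_1\dots i_r}T^{i_1\dots i_r\cdots}$ | $b_n$ |

Symmetrizations are averages, and tensors of negative degree are zero. For both kinds, $D$ raises the weight by $2$, multiplication by a symmetric $r$-form raises it by $2r$, and these multiplications commute. For a one-form $\alpha$, let $D\alpha$ be the symmetrization of $\nabla\alpha$. The Leibniz rule gives, for both kinds,
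$$D(\alpha T)=(D\alpha)T+\alpha\,DT.\tag{3}$$

Let $\operatorname{Ric}(Y,Z)=\operatorname{tr}(X\mapsto R(X,Y)Z)$, where $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Let $\rho$ be the symmetric part of $\operatorname{Ric}/(m-1)$.

Now fix $\alpha$ and let the connection move along the line $\nabla+tA$, with $A$ as in (1). A dot denotes $d/dt$. All formulas hold at every $t$, with derivatives and curvature taken for the connection at time $t$.

**Lemma 1.** *On tensors of weight $w$, we have $\dot D=-w\alpha$. Moreover,*
$$\dot{\operatorname{Ric}}(Y,Z)=(\nabla_Z\alpha)(Y)-m(\nabla_Y\alpha)(Z),\qquad\text{so}\qquad\dot\rho=-D\alpha.$$

*Proof.* We have $A(v,v)=2\alpha(v)v$ and $\operatorname{tr}A(v,\cdot)=(m+1)\alpha(v)$.

For the first kind, vary $(\nabla_vT)(v,\dots,v)$. Each of the $n$ arguments contributes $-2\alpha T$, and the density factor contributes $-a\alpha T$.

For the second kind, vary $\nabla_iT^{i\cdots}$. The contracted index contributes $(m+1)\alpha T$, each of the other $n-1$ indices contributes $2\alpha T$, and the density factor contributes $-(m+1)\delta\,\alpha T$. The sum is $-b_n\alpha T$.

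Finally, $\dot R(X,Y)Z=(\nabla_XA)(Y,Z)-(\nabla_YA)(X,Z)$. Its trace over $X$ is $(\nabla_Z\alpha)(Y)+(\nabla_Y\alpha)(Z)-(m+1)(\nabla_Y\alpha)(Z)$. ∎

For a fixed tensor $T$ of either kind, of weight $w$, define
$$T_0=T,\qquad T_{j+1}=DT_j-c_j\,\rho\,T_{j-1},\qquad c_j=j(w+j-1),\tag{4}$$
with $T_j=0$ for $j<0$. Then $T_j$ has weight $w+2j$.

**Lemma 2.** $\dot T_j=-c_j\,\alpha\,T_{j-1}$.

*Proof.* This is clear for $j=0$. By induction, Lemma 1 and (3),
$$\begin{aligned}
\dot T_{j+1}&=-(w+2j)\alpha T_j-c_jD(\alpha T_{j-1})+c_j(D\alpha)T_{j-1}+c_jc_{j-1}\,\rho\,\alpha T_{j-2}\\
&=-(w+2j)\alpha T_j-c_j\,\alpha\,(DT_{j-1}-c_{j-1}\rho T_{j-2})\\
&=-(w+2j+c_j)\,\alpha T_j=-c_{j+1}\,\alpha T_j.\qquad∎
\end{aligned}$$

Apply (4) to a $\lambda$-density $f$, of weight $a$, and to a symbol $S$ of degree $k$, of weight $b_k$. Given a solution of $(R_k)$, put
$$\boxed{\,Q(\nabla)(S)f=\sum_{l=0}^k\binom kl q_l\,\langle S_l,f_{k-l}\rangle\,}\tag{5}$$
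where $\langle\ ,\ \rangle$ is full contraction.

The construction commutes with local diffeomorphisms. Since $f_j=D^jf+(\text{lower order})$ and $q_0=1$, the principal symbol is $S$.

For projective invariance, differentiate (5) by Lemma 2. Using $\langle S_{l-1},\alpha f_{k-l}\rangle=\langle\alpha S_{l-1},f_{k-l}\rangle$ and $(k-l+1)\binom k{l-1}=l\binom kl$, we get
$$\frac d{dt}\,Q(\nabla+tA)(S)f=-\sum_{l=1}^k l\binom kl\Big[(b_k+l-1)q_l+(a+k-l)q_{l-1}\Big]\langle\alpha S_{l-1},f_{k-l}\rangle=0.$$
Hence $Q(\nabla+A)=Q(\nabla)$, which proves (i).

## 3. The other two implications

### (i) implies (ii)

This is the standard observation of [L2]. Let $\nabla_0$ be the flat connection on $\mathbb R^m$, and write $Q=Q(\nabla_0)$. By naturality, $Q$ commutes with restriction to open sets.

The local flow $\phi_t$ of a field in $\mathfrak{sl}(m+1)$ consists of linear fractional maps. These preserve lines, so $\phi_t^*\nabla_0$ is projectively equivalent to $\nabla_0$. Thus, on any bounded open set and for small $t$,
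$$\phi_t^*\big(Q(S)\big)=Q(\phi_t^*S).$$

Apply both sides to a fixed density $f$ and differentiate at $t=0$ to get (ii). The differentiation is justified by Peetre's theorem [P]: a linear map between spaces of smooth sections that does not increase supports, here $S\mapsto Q(S)f$, is locally a differential operator.

### (ii) implies (iii)

Let $Q$ be any $\mathfrak{sl}(m+1)$-equivariant quantization. We assume neither locality nor continuity in $S$.

Write symbols as functions $S(x,\xi)$ polynomial in $\xi$, and let $E_x,E_\xi$ be the Euler operators in $x$ and $\xi$. Since $\operatorname{div}X_i=(m+1)x_i$, the Lie derivative $L_i$ along $X_i$ is
$$L_if=x_i(E_x+a)f,\qquad L_iS=x_i\big(E_x-E_\xi+(m+1)\delta\big)S-(x\cdot\xi)\,\partial_{\xi_i}S.$$

Put $B(S,f)=(Q(S)f)(0)$. The Lie derivative along $X_i$ of any density vanishes at the origin, so equivariance gives
$$B(L_iS,f)+B(S,L_if)=0.\tag{6}$$

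For a word $I=(i_1,\dots,i_n)$ in $\{1,\dots,m\}$, write $|I|=n$ and $x_I=x_{i_1}\cdots x_{i_n}$, and define $\xi_I,\partial_I$ likewise. Fix $k$ and set
$$u_l=\sum_{|I|=k-l}B\big((x\cdot\xi)^l\,\xi_I,\ x_I\big),\qquad0\le l\le k.$$

When $|I|=k$, all derivatives of $x_I$ of order less than $k$ vanish at the origin. So only the principal symbol contributes to $u_0$, and
$$u_0=\sum_{|I|=k}\partial_Ix_I>0.$$

Now let $1\le l\le k$, $|I|=k-l$ and $U=(x\cdot\xi)^{l-1}\xi_I$. This polynomial has degree $l-1$ in $x$ and $k-1$ in $\xi$. Therefore
$$\sum_iL_i(\xi_iU)=\big[(l-1)-k+(m+1)\delta-(m+k-1)\big](x\cdot\xi)U=(b_k+l-1)(x\cdot\xi)^l\xi_I.$$
Also $L_ix_I=(a+k-l)\,x_ix_I$. Apply (6) to $S=\xi_iU$ and $f=x_I$, and sum over $i$ and $I$:
$$(b_k+l-1)\,u_l+(a+k-l)\,u_{l-1}=0.$$
Thus $q_l=u_l/u_0$ solves $(R_k)$. This completes the proof of (A). ∎

## 4. The Cartan form of the formula

To prove (B), it remains to show that (2) is another way of writing (5).

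Let $P\subset P^2M$ be the bundle of second-order frames of a projective class, and $p:P\to P^1M$ its projection to the linear frame bundle. Let $\omega=\omega_{-1}+\omega_0+\omega_1$ be the normal Cartan connection, with values in $\mathbb R^m\oplus\mathfrak{gl}(m)\oplus\mathbb R^{m*}$. We use only the standard description of these objects ([Ko, Ch. IV]; see also [R, §3]).

- **(a)** Each $\nabla$ in the class defines a section $\sigma_\nabla$ of $p$, given by the 2-jets of its normal coordinates. Over $x\in M$, this section depends only on the Christoffel symbols at $x$. These sections cover $P$.
- **(b)** The forms $\sigma_\nabla^*\omega_{-1}$ and $\sigma_\nabla^*\omega_0$ are the soldering form and the connection form of $\nabla$. The form $\sigma_\nabla^*\omega_1$ is tensorial, given by a fixed linear combination of $\operatorname{Ric}$ and its transpose.

Regard tensor fields as equivariant functions on $P^1M$. For a vector-valued function $F$ on $P$, put $(\nabla^\omega F)(v)=dF(\omega^{-1}(v))$ for $v\in\mathbb R^m$.

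Let $D^\omega$ be $\nabla^\omega$ followed by the symmetrization or contraction that defines $D$. By definition, the iterated divergence and the symmetrized iterated derivative in (2) are $(D^\omega)^lp^*S$ and $(D^\omega)^{k-l}p^*f$.

**Lemma 3.** *For $T$ of either kind and every $\nabla$ in the class, $\sigma_\nabla^*\big((D^\omega)^jp^*T\big)=T_j$.*

*Proof.* The case $j=0$ is clear. Assume the statement for $j$ and all $\nabla$ in the class. We check it for $j+1$ over a point $x$.

A change (1) with $\alpha(x)=0$ alters neither side over $x$, by (a) and Lemma 2. By Lemma 1, it adds $N^{\mathsf T}-mN$ to $\operatorname{Ric}(x)$, where $N=\nabla\alpha(x)$ is arbitrary and independent of $t$. The map $N\mapsto N^{\mathsf T}-mN$ is invertible, since its eigenvalues are $\pm1-m$. We may therefore assume $\operatorname{Ric}(x)=0$.

Let $u$ be a frame at $x$. By (b), the differential of $\sigma_\nabla$ at $u$ now sends the horizontal lift of $uv$ to $\omega^{-1}(v)$. Hence, over $x$,
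$$\sigma_\nabla^*\big((D^\omega)^{j+1}p^*T\big)=D\,\sigma_\nabla^*\big((D^\omega)^jp^*T\big)=DT_j=T_{j+1},$$
where the last equality uses $\rho(x)=0$. ∎

Let $\Phi$ be the sum in (2), regarded as a function on $P$. By Lemma 3, $\sigma_\nabla^*\Phi$ is the density (5). By §2, this density is the same for all $\nabla$ in the class. Since the sections $\sigma_\nabla$ cover $P$,
$$\Phi=p^*\big(Q(\nabla)(S)f\big).$$
So (2) is well defined and equals (5). This proves (B). ∎

## 5. The admissible weights

Condition (iii) can be solved explicitly, so the existence criterion at critical weights is a consequence of the proof.

**Corollary.** *Put $d=(m+1)\delta-m$. The shift $\delta$ is critical exactly when $d$ is a positive integer. In that case, (i)–(iii) hold if and only if*
$$-(m+1)\lambda\in\Big\{\Big\lfloor\tfrac{d-1}2\Big\rfloor,\ \Big\lceil\tfrac{d-1}2\Big\rceil\Big\}.$$

*Proof.* The coefficient $b_k+l-1=d-2k+l$ vanishes only at $l=r:=2k-d$. This index lies in $\{1,\dots,k\}$ exactly when $d$ is an integer and $(d+1)/2\le k\le d$. For every other $k$, the system $(R_k)$ is solvable.

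If $r\in\{1,\dots,k\}$, the equations with $l<r$ determine $q_1,\dots,q_{r-1}$. The equation with $l=r$ then reduces to $\prod_{l=1}^r(a+k-l)=0$. The remaining equations can be solved for any choice of $q_r$.

Thus $(R_k)$ is solvable exactly when $-a$ is an integer in $[d-k,\,k-1]$. These intervals increase with $k$, and the smallest one, at $k=\lceil(d+1)/2\rceil$, gives the stated set. ∎

## References

[Bor] M. Bordemann, *Sur l'existence d'une prescription d'ordre naturelle projectivement invariante*, arXiv:math/0208171.

[Bou] S. Bouarroudj, *Projectively equivariant quantization map*, arXiv:math/0003054; *Formula for the projectively invariant quantization on degree three*, arXiv:math/0105116.

[CDS] D. M. J. Calderbank, T. Diemer, V. Souček, *Ricci-corrected derivatives and invariant differential operators*, arXiv:math/0310311.

[ČŠ] A. Čap, J. Šilhan, *Equivariant quantizations for AHS-structures*, arXiv:0904.3278.

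[DO] C. Duval, V. Ovsienko, *Projectively equivariant quantization and symbol calculus: noncommutative hypergeometric functions*, Lett. Math. Phys. 57 (2001).

[F] D. J. F. Fox, *Projectively invariant star products*, arXiv:math/0504596.

[H] S. Hansoul, *Existence of natural and projectively equivariant quantizations*, arXiv:math/0601518.

[Ko] S. Kobayashi, *Transformation Groups in Differential Geometry*, Springer, 1972.

[Kr] J. Kroeske, *Invariant bilinear differential pairings on parabolic geometries*, arXiv:0904.3311.

[L1] P. Lecomte, *Classification projective des espaces d'opérateurs différentiels agissant sur les densités*, C. R. Acad. Sci. Paris Sér. I 328 (1999).

[L2] P. Lecomte, *Towards projectively equivariant quantization*, Progr. Theoret. Phys. Suppl. 144 (2001).

[LO] P. Lecomte, V. Ovsienko, *Projectively equivariant symbol calculus*, Lett. Math. Phys. 49 (1999).

[MR1] P. Mathonet, F. Radoux, *Natural and projectively equivariant quantizations by means of Cartan connections*, arXiv:math/0606554.

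[MR2] P. Mathonet, F. Radoux, *Cartan connections and natural and projectively equivariant quantizations*, arXiv:math/0606556.

[P] J. Peetre, *Une caractérisation abstraite des opérateurs différentiels*, Math. Scand. 7 (1959); rectification, Math. Scand. 8 (1960).

[R] F. Radoux, *Explicit formula for the natural and projectively equivariant quantization*, arXiv:math/0606522.

[Z] D. Zagier, *Modular forms and differential operators*, Proc. Indian Acad. Sci. Math. Sci. 104 (1994).
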